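\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
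\newcommand{\q}{\mathfrak q}
\newcommand{\Jet}{\mathsf J}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Strong convergence and nonconvergence\\ in a model for nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a nematic liquid crystal flow with stretching in a bounded domain, with the no-slip condition for the velocity $u$ and the no-flux condition for the director $d$. We show that every weak solution is eventually strong and approaches the stationary set in $H^1\times H^2$. For an analytic potential it converges to one equilibrium in that norm, which answers a question of Petzeltov\'a, Rocca and Schimperna. We then show that analyticity cannot be replaced by any finite degree of smoothness. For each $k$ we construct an admissible $C^k$ nonlinearity and a convex domain in $\RR^3$ such that, for every viscosity and every stretching coefficient, some trajectory accumulates on an arc of equilibria. The construction also gives a bounded nonconvergent solution of a scalar heat equation whose nonlinearity does not depend on $x$.
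\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35B40, 35K58, 58C15, 76A15.

\section{Introduction}

This paper concerns the behavior for large times of the system
\begin{align}
& u_t+u\cdot\nabla u-\nu\Delta u+\nabla p
 =-\dive\big(L\nabla d\odot\nabla d+\delta(L\Delta d-f(d))\otimes d\big),\qquad \dive u=0,\label{eq:u}\\
& d_t+u\cdot\nabla d-\delta\, d\cdot\nabla u-L\Delta d+f(d)=0,\label{eq:d}\\
& u=0,\qquad \partial_{\mathbf n}d=0\qquad\text{on }\partial\Omega.\label{eq:bc}
\end{align}
Here $\Omega\subset\RR^N$, $N\in\{2,3\}$, is a smooth bounded domain, $u$ is the velocity of a nematic liquid crystal and $d$ is its director. We take $\nu,L>0$ and $\delta\ge0$, where $\delta$ measures the stretching of the molecules by the flow. The term $f(d)=(\psi(|d|^2)-1)d$, with $\psi$ increasing and of class $C^1$, relaxes the constraint $|d|=1$.

Global weak solutions were obtained in \cite{LL} for $\delta=0$ and in \cite{CR} in the presence of stretching. The long-time behavior under periodic conditions was studied in \cite{CGR,WXL}. For the conditions \eqref{eq:bc}, Petzeltov\'a, Rocca and Schimperna \cite[Thm.~2.7]{PRS} proved that, if $\psi$ is analytic, then $u(t)\to0$ weakly in $L^2$ and $d(t)$ converges in $L^2$ to an equilibrium. They reached the topology of $H^1\times H^2$ only for $\delta=0$. For $\delta>0$ the higher order energy estimate contains uncontrolled boundary terms, and this case is left open in \cite[Rem.~2.10]{PRS}. For nonanalytic $\psi$ they proved convergence under additional conditions, for example when the $\omega$-limit set contains a global minimizer.

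Several later works are close to this problem. Weak-strong uniqueness for the penalized Ericksen--Leslie system, with the quartic potential and Dirichlet conditions, is proved in \cite{EL}. For $Q$-tensor models, local strong solutions in bounded domains are constructed in \cite{ADL,LW}, and convergence of weak solutions is studied in \cite{CG}. Strong solutions of the model with the exact constraint $|d|=1$ are treated by maximal regularity in \cite{HP,HLW}.

We prove two results, both under the standing assumptions of \cite{PRS}:\\[2mm]
{\sl (i)}~~for all $\delta\ge0$ and $\nu>0$, weak solutions are eventually strong, and for analytic $\psi$ they converge in $H^1\times H^2$ with a rate;\\[1mm]
{\sl (ii)}~~without analyticity, convergence to a single equilibrium is false, even if $\psi'>0$, $\psi\in C^k$ with $k$ arbitrarily large, and $\Omega$ is convex.\\[2mm]
For {\sl (i)} we replace the higher order energy estimate by maximal regularity near the stationary set. The domain of the linearized operator is found by eliminating $\Delta d$, which leaves a Stokes system with anisotropic viscosity; a similar device is used in \cite{LW}. Weak and strong solutions are identified by the relative energy method, as in \cite{EL}.

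Most of the paper is devoted to {\sl (ii)}. Nonconvergent gradient trajectories are classical in finite dimension \cite{PM}. Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon \cite{PS} realized them on invariant manifolds of equations $w_t=\Delta w+g(x,w)$, and we adopt that general plan. Their constructions use the dependence of $g$ on $x$. We know of no earlier example for a scalar equation on a bounded domain without it. Here we can vary only one function of one variable, which must moreover be increasing.

The idea is that a change of $\psi$ near a local maximum value $c_j(d)$ of $|d|^2$ adds to the energy, at leading order, an arbitrary function of $c_j(d)$. If $|d|^2$ has many distinct maximum values, a single $\psi$ thus provides many independent controls. We use them, with the Nash--Moser theorem, to prescribe the energy to high order along an arc of equilibria. A last perturbation above the largest maximum creates a crest of the energy that oscillates along this arc.

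Section~\ref{sec:main} contains the assumptions, the statements and the main quoted tool. The proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. The subscript $\sigma$ denotes the usual solenoidal spaces, and the subscript $\mathbf n$ the Neumann condition. As in \cite{PRS}, we assume
\begin{equation}\label{hp}
 \psi\in C^1([0,\infty)),\qquad \psi(0)=0,\quad\psi(1)=1,\quad\psi'(1)>0,\quad 0\le\psi'\le c_\psi .
\end{equation}
Let $\widehat\psi'=\psi$ and $\widehat\psi(1)=1$. We set
\begin{gather*}
 \cE(d)=\frac12\int_\Omega\big(L|\nabla d|^2+\widehat\psi(|d|^2)-|d|^2\big),\qquad
 \EE(u,d)=\frac12\|u\|^2+\cE(d),\\
 \mu(d)=-L\Delta d+f(d),\qquad \cD=\nu\|\nabla u\|^2+\|\mu(d)\|^2,\qquad
 T(d)\phi=\phi\cdot\nabla d-\delta\,d\cdot\nabla\phi .
\end{gather*}
The stationary set is $\cS=\{d\in H^2_{\mathbf n}:\mu(d)=0\}$. We also use the spaces
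\[
 X_0=L^2_\sigma\times H^1,\qquad X_{1/2}=H^1_{0,\sigma}\times H^2_{\mathbf n},\qquad
 X_1=(H^2\cap H^1_{0,\sigma})\times H^3_{\mathbf n},
\]
and $\MM(a,b)=H^1(a,b;X_0)\cap L^2(a,b;X_1)\subset C([a,b];X_{1/2})$.

\begin{defin}
A \emph{weak solution} is a weakly continuous map $(u,d):[0,\infty)\to X_0$ with the following properties. On bounded time intervals, $(u,d)\in L^\infty(X_0)\cap L^2(X_{1/2})$ and $d_t\in L^2(L^{3/2})$. For all solenoidal $\phi\in W^{1,3}_0$,
\begin{equation}\label{weak}
 \langle u_t,\phi\rangle+(u\cdot\nabla u,\phi)+\nu(\nabla u,\nabla\phi)=(\mu(d),T(d)\phi),\qquad
 d_t+T(d)u+\mu(d)=0 .
\end{equation}
Finally, for almost every $s>0$ and every $t>s$,
\begin{equation}\label{energy}
 \EE(t)+\int_s^t\cD\le\EE(s).
\end{equation}
A solution of \eqref{weak} is \emph{strong} on an interval if it belongs to $\MM(a,b)$ for every compact subinterval $[a,b]$.
\end{defin}

These are the weak solutions of \cite{PRS}, with the energy inequality in integrated form. Strong solutions satisfy \eqref{energy} with equality.

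\begin{theorem}\label{teo:1}
Assume \eqref{hp}, and let $\nu,L>0$ and $\delta\ge0$. Every weak solution is strong on some half-line $[T_0,\infty)$, and
\begin{equation}\label{attr}
 \|u(t)\|_{H^1}+\dist_{H^2}(d(t),\cS)\to0\qquad\text{as }t\to\infty .
\end{equation}
If $d(t)$ converges in $L^2$, then it converges in $H^2$. If $\psi$ is analytic, there are $d_\infty\in\cS$, $\vartheta\in(0,1/2)$ and $C>0$ such that
\begin{equation}\label{rate}
 \|u(t)\|_{H^1}+\|d(t)-d_\infty\|_{H^2}\le C(1+t)^{-\vartheta/(1-2\vartheta)}\qquad\text{for }t\ge T_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{teo:2}
Let $k\ge1$ be an integer. There are $L>0$, a smooth bounded strictly convex domain $\Omega\subset\RR^3$ and $\psi\in C^k([0,\infty))$ with the following properties.
\begin{itemize}
\item[\rm(1)] The function $\psi$ satisfies \eqref{hp} and $\psi'>0$. It is $C^\infty$ except at one point, and $\psi(\tau)=\tau$ for $\tau\ge3/4$.
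\item[\rm(2)] For every $\nu>0$ and $\delta\ge0$, problem \eqref{eq:u}--\eqref{eq:bc} has a strong solution on $[0,\infty)$, with $|d|<1$, such that the $\omega$-limit set of $d$ in $H^2$ contains an arc. No two points of this arc differ by a constant orthogonal matrix.
\item[\rm(3)] The scalar equation $w_t=L\Delta w+(1-\psi(w^2))w$ in $\Omega$, with the Neumann condition, has a bounded solution whose $\omega$-limit set contains an arc.
\end{itemize}
\end{theorem}

\begin{remark}
Our construction needs $N=3$ and finite $k$. We do not know whether there is an example with $N=2$, or one with $\psi\in C^\infty$ satisfying \eqref{hp}.
\end{remark}

Theorem~\ref{teo:2} will follow from a statement about $\cE$ alone. Call a field $d$ \emph{symmetric} if $d_1,d_2$ are odd and $d_3$ is even in $x_3$.

\begin{prop}\label{prop}
Let $m\ge9$. There are $L$, $\Omega$, $\psi$ and $W$ as follows. The domain $\Omega\subset\RR^3$ is smooth, bounded, strictly convex and invariant under $x_3\mapsto-x_3$. The function $\psi\in C^{m-3}$ is as in Theorem~{\rm\ref{teo:2}(1)}. The map
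\[
 y=(\theta,n_1,n_2)\mapsto W(y)\in C^\infty(\overline\Omega)
\]
is smooth near $0\in\RR^3$, its values are even in $x_3$ and satisfy the Neumann condition, and $0<\max|W(0)|<1$. The fields $d_y=W(y)e_3$ and $\bar d=W(0)e_3$ have these properties.
\begin{itemize}
\item[\rm(a)] $\|\mu(d_y)\|_{H^1}+\|\partial_y\mu(d_y)\|\le C|n|^{m-4}$, where $n=(n_1,n_2)$.
\item[\rm(b)] The three derivatives $\partial_yd_y|_{y=0}$ are a basis of the space of symmetric fields in $\ker\mu'(\bar d)\subset H^2_{\mathbf n}$.
\item[\rm(c)] There are $c_E>0$, $p_0>3\beta>0$ and $\omega\ne0$ such that, in the coordinates $(\chi,\sigma)\in\RR^2\times\RR$ given by
\begin{equation}\label{coord}
 n_1=s=e^\sigma,\quad n_2=s(p_0+\beta p_2),\quad \theta=\beta^2p_1,\quad
 p_2=\cos\omega\sigma+\chi_2,\quad p_1=p_2+\chi_1,
\end{equation}
we have, for $|\chi|\le1$ and small $s$,
\[
 \cE(d_y)-\cE(\bar d)=c_Es^m\big(10^{-2}-|\chi|^2+r(\chi,\sigma)\big),\qquad |r|+|\nabla r|\le10^{-3}.
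\]
\end{itemize}
\end{prop}

This statement is preserved by dilating $\Omega$ and rescaling $L$. Hence Theorem~\ref{teo:2} also holds with the normalization $|\Omega|=1$ of \cite{PRS}. The proof of the proposition uses the following form of the Nash--Moser theorem.

\begin{theorem}[{\cite[Thm.~III.3.3.1]{Ham}}]\label{teo:NM}
Let $\cX,\cY$ be tame Fr\'echet spaces. Let $\cN$ be a smooth tame map from a neighbourhood of $(H_0,0)\in\cX\times\RR$ to $\cY$, with $\cN(H_0,0)=0$. Suppose that
\[
 D_H\cN(H,\epsilon)V(H,\epsilon)\phi=\phi+Q(H,\epsilon)\{\cN(H,\epsilon),\phi\},
\]
where $V$ and $Q$ are smooth tame families of linear and bilinear maps, respectively. Then any given neighbourhood of $H_0$ contains a solution of $\cN(H,\epsilon)=0$ for all small $\epsilon$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{teo:1}}

We use only embeddings that hold for both $N=2$ and $N=3$. Put $\Lambda=1-L\Delta$ and $g(d)=f(d)-d$, so that $\mu(d)=\Lambda d+g(d)$. Give $X_0$ the norm $\|(u,d)\|_0^2=\|u\|^2+\|d\|^2+L\|\nabla d\|^2$. By \eqref{hp},
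\[
 |g'(d)|\le C(1+|d|^2),\qquad f(d)\cdot d\ge c|d|^2-C,\qquad \cE(d)\ge c\|d\|_{H^1}^2-C .
\]
Testing by $d$ and using elliptic regularity twice, we see that $\cS$ is bounded in $H^3$. Hence it is compact in $H^2$.

Let $\mathbb P$ be the Helmholtz projection and $T(d)^*\mu=\mathbb P[(\nabla d)^T\mu+\delta\dive(\mu\otimes d)]$. Then
\begin{equation}\label{bil}
\begin{gathered}
 \|T(d)u\|_{H^1}\le C\|d\|_{H^2}\|u\|_{H^2},\qquad \|T(d)^*\mu\|\le C\|d\|_{H^2}\|\mu\|_{H^1},\\
 \|T(d)u\|_{L^{3/2}}\le C\|d\|_{H^1}\|u\|_{H^1},\qquad
 \|T(d)u\|\le C\min\{\|d\|_{H^1}\|u\|_{H^2},\|d\|_{H^2}\|u\|_{H^1}\}.
\end{gathered}
\end{equation}
For strong solutions $z=(u,d)$ the system reads $z_t+\cF(z)=0$, where
\[
 \cF(u,d)=\big(\mathbb P(u\cdot\nabla u-\nu\Delta u)-T(d)^*\mu(d),\ T(d)u+\mu(d)\big).
\]

\begin{lemma}\label{lem:ws}
Let $(u,d)$ solve \eqref{weak} on $[s,s']$, with the regularity of a weak solution, and satisfy \eqref{energy} from the time $s$. Then it coincides with any strong solution $(v,e)$ on $[s,s']$ that has the same value at $s$.
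\end{lemma}

\begin{proof}
By interpolation $d\in L^6(L^9)$, so $g(d)\in L^2(L^3)$. Since $d_t\in L^2(L^{3/2})$, the chain rule applies to the potential of $g$. Thus \eqref{energy} becomes
\[
 \tfrac12\|(u,d)\|_0^2\Big|_s^t\le\int_s^t\big(-\nu\|\nabla u\|^2-(\mu(d),\Lambda d)+(g(d),T(d)u)\big).
\]
Equality holds for $(v,e)$. We have $v\in L^2(W^{1,3})$ and $\Lambda e\in L^2(L^3)$. Mollification in time therefore justifies the product rule for $(u,v)+(d,\Lambda e)$, and we can insert \eqref{weak} in it. Set $w=u-v$, $b=d-e$ and $\hat g=g(d)-g(e)$. Combining the three relations gives
\begin{multline*}
 \tfrac12\|(w,b)(t)\|_0^2+\int_s^t\big(\nu\|\nabla w\|^2+\|\Lambda b\|^2\big)\\
 \le\int_s^t\big(-(w\cdot\nabla v,w)+(\hat g,T(d)w-\Lambda b)+(\mu(e),T(b)w)-(\Lambda b,T(b)v)\big).
\end{multline*}
Now $\|\hat g\|_{L^3}\le C(1+\|d\|_{L^{12}}^2+\|e\|_{L^{12}}^2)\|b\|_{L^6}\le C(1+\|d\|_{H^2})\|b\|_{H^1}$. By \eqref{bil}, the last integrand is at most
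\[
 C\big(1+\|d\|_{H^2}+\|v\|_{H^2}+\|e\|_{H^3}\big)\,\|(w,b)\|_0\,\big(\|\nabla w\|+\|\Lambda b\|\big).
\]
The first factor is square integrable in time. The inequalities of Young and Gronwall conclude the proof.
\end{proof}

\begin{lemma}\label{lem:mr}
Let $\bar d\in\cS$ and $T=T(\bar d)$. The operator
\[
 \cA_0(u,b)=(-\nu\mathbb P\Delta u-T^*\Lambda b,\ Tu+\Lambda b)
\]
with domain $X_1$ is sectorial in $X_0$. The map $z\mapsto(z_t+\cA_0z,z(0))$ is an isomorphism of $\MM(0,1)$ onto $L^2(0,1;X_0)\times X_{1/2}$. Both facts persist if a bounded operator $X_{1/2}\to X_0$ is added to $\cA_0$.
\end{lemma}

\begin{proof}
The form
\[
 \nu(\nabla u,\nabla u')-(\Lambda b,Tu')+(Tu,\Lambda b')+(\Lambda b,\Lambda b')
\]
is bounded on $X_{1/2}$. It is coercive because the two middle terms are skew. So it defines a sectorial operator in $X_0$ that extends $\cA_0$.

Suppose that this operator maps $(u,b)$ to $(h_1,h_2)\in X_0$. Taking $u'=0$ gives $\Lambda b=h_2-Tu$. Taking $b'=0$ then gives
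\[
 \nu(\nabla u,\nabla u')+(Tu,Tu')=(h_1,u')+(h_2,Tu').
\]
Both $h_2$ and $u\cdot\nabla\bar d$ lie in $H^1$. After integration by parts, $u$ is therefore a weak solution of
\[
 -\partial_i\big((\nu\delta_{ij}+\delta^2\bar d_i\bar d_j)\partial_ju\big)+\nabla p\in L^2,\qquad\dive u=0,\qquad u|_{\partial\Omega}=0 .
\]
For a Stokes system with uniformly elliptic $C^1(\overline\Omega)$ coefficients, this implies $u\in H^2$ \cite{GM}. Then $\Lambda b\in H^1$ and $b\in H^3$. Hence the domain is $X_1$.

The remaining assertions follow from maximal $L^2$-regularity of analytic semigroups in Hilbert spaces \cite{dS} and from the stability of sectoriality under lower order perturbations. The trace space is $X_{1/2}$, since this is the form domain of the self-adjoint operator $(-\mathbb P\Delta,\Lambda)$ with domain $X_1$.
\end{proof}

\begin{lemma}\label{lem:loc}
There is $\tau>0$ such that every $z_0$ close to $\{0\}\times\cS$ in $X_{1/2}$ generates a strong solution on $[0,\tau]$, which depends continuously on $z_0$ in $\MM(0,\tau)$.

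If $\psi\in C^2$ and $\bar d\in\cS$, the problem $z_t+\cF(z)=F$, $z(0)=z_0$, has a locally unique solution in $\MM(0,1)$ for $(z_0,F)$ near $((0,\bar d),0)$ in $X_{1/2}\times L^2(0,1;X_0)$. It is a $C^1$ function of $(z_0,F)$.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{bil}, Lemma~\ref{lem:mr} and the implicit function theorem.

For the first, fix $\bar d\in\cS$ and replace $\mu(d)$ in $\cF$ by $\Lambda(d-\bar d)+\gamma$, where $\gamma\in L^2(0,1;H^1)$ is given. The equation is now quadratic. The same theorem solves it for $z_0$ near $(0,\bar d)$ and $\gamma$ in a small closed ball, with solutions bounded in $\MM(0,1)$. By the Aubin--Lions lemma their components $d$ form a precompact subset of $C([0,1];H^1\cap L^\infty)$. Thus
\[
 \gamma\mapsto\mathbf 1_{(0,\tau)}\big(g(d)-g(\bar d)\big)
\]
is continuous and compact, and its values have norm at most $C\sqrt\tau$. Schauder's theorem gives a solution for small $\tau$. The same compactness, together with Lemma~\ref{lem:ws}, gives continuous dependence. A finite covering of $\cS$ makes $\tau$ uniform.
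\end{proof}

\noindent{\bf Eventual regularity.}~~By \eqref{energy}, $d$ is bounded in $H^1$ and $\cD$ is integrable at infinity. Let $t_i\to\infty$. Choose $s_i\in[t_i-\tau,t_i-\tau/2]$ from which \eqref{energy} holds and such that $\cD(s_i)\to0$. Then $u(s_i)\to0$ in $H^1$, and $d(s_i)$ is bounded in $H^2$. Along a subsequence $d(s_i)$ converges uniformly, so $L\Delta d(s_i)=f(d(s_i))-\mu(d(s_i))$ converges in $L^2$. It follows that $\dist_{H^2}(d(s_i),\cS)\to0$.

By Lemmas~\ref{lem:ws} and~\ref{lem:loc}, the solution is strong on $[s_i,s_i+\tau]\supset[t_i-\tau/2,t_i]$ for large $i$, and its distance from $\{0\}\times\cS$ tends to zero uniformly there. Since the sequence $t_i$ was arbitrary, the solution is eventually strong and \eqref{attr} holds. The trajectory is then eventually precompact in $X_{1/2}$. Hence convergence of $d$ in $L^2$ implies convergence in $H^2$.

\medskip
\noindent{\bf The analytic case.}~~We follow Simon's argument \cite{Si}. Let $d_\infty$ be a limit point of $d$. Then $e(t)=\EE(t)-\cE(d_\infty)$ decreases to $0$. We may assume $e>0$, since otherwise the solution is eventually stationary. The \L ojasiewicz--Simon inequality (\cite{Ch}, \cite[Thm.~2.11]{PRS}) gives $\vartheta\in(0,1/2)$ such that
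\[
 |\cE(d)-\cE(d_\infty)|^{1-\vartheta}\le C\|\mu(d)\|
\]
near $d_\infty$ in $H^2_{\mathbf n}$. By precompactness there is $\eta>0$ such that this applies to $d(t)$ whenever $t\ge T_0$ and $\|d(t)-d_\infty\|<\eta$. At such times $e^{1-\vartheta}\le C\cD^{1/2}$, and by \eqref{bil}
\[
 \|d_t\|\le C\cD^{1/2}\le-C(e^\vartheta)' .
\]
If we start when $e$ and $\|d-d_\infty\|$ are small enough, this bound keeps $\|d-d_\infty\|<\eta$ for all later times. Consequently, for large $t$,
\[
 \|d(t)-d_\infty\|+\int_t^\infty\cD^{1/2}\le Ce(t)^\vartheta,\qquad e'\le-ce^{2-2\vartheta}.
\]
Let $z_\infty=(0,d_\infty)$. For $s\in[t-1,t]$, Lemma~\ref{lem:loc} and elliptic regularity give
\[
 \|z(t)-z_\infty\|_{X_{1/2}}\le C\|z(s)-z_\infty\|_{X_{1/2}}\le C\big(\cD(s)^{1/2}+\|d(s)-d_\infty\|\big).
\]
Averaging over $s$ and using $e(t)\le Ct^{-1/(1-2\vartheta)}$, we obtain \eqref{rate}.\qed

\subsection{Proof of Proposition~\ref{prop}}

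\noindent{\bf Step 1: an eigenspace of the ball.}~~Put $K=m+2$ and $M=4K^3$. The spherical Bessel function $j_M$ solves $(x^2j')'+(x^2-M(M+1))j=0$. This equation shows that $j_M$ has no positive critical point with $x^2\le M(M+1)$. It also shows that
\[
 j_M^2+\frac{x^2(j_M')^2}{x^2-M(M+1)}
\]
is strictly decreasing for larger $x$. Let $\kappa$ be the second positive critical point, and set $L=\kappa^{-2}$ and $R(r)=j_M(\kappa r)$. Then $\kappa^2>M(M+1)$ and $R(1)\neq0$. The maximum of $R^2$ on $[0,1]$ is attained at a single point $r_0\in(0,1)$, and it is nondegenerate.

Let $B$ be the unit ball and $\mathcal H_M$ the space of spherical harmonics of degree $M$. Derivatives of spherical Bessel functions of different orders have no common positive zero \cite{HS}. So the Neumann kernel of $L\Delta+1$ on $B$ is exactly $Y=R\,\mathcal H_M$.

Let $\Sigma$ be the group generated by $x\mapsto-x$ and $x_3\mapsto-x_3$, and let $\varphi$ be the azimuth. Restriction to the circle $\{r=r_0,\ x_3=0\}$ identifies the $\Sigma$-invariant elements of $Y$ with the trigonometric polynomials $a(\varphi)$ having even frequencies at most $M$. Write $[a]\in Y$ for the element with trace $a$. It has the same frequencies in $\varphi$ as $a$.

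Let $w_*=[\frac12\cos M\varphi]$. The function $w_*^2$ attains its maximum $1/4$ exactly at the points $\pm x^j$ of that circle, where $x^j$ has azimuth $\varphi_j=\pi j/M$, $1\le j\le M$. These maxima are nondegenerate. Fix $\tau_0<1/4$ close to $1/4$. For every $\Sigma$-invariant $w$ that is $C^4$-close to $w_*$, we have $w^2<1/2$, and $\{w^2\ge\tau_0\}$ lies in $2M$ disjoint Morse charts. In the two charts near $\pm x^j$,
\[
 w^2=c_j(w)-|z|^2,\qquad c_j(w)>\tau_0 .
\]
We use the explicit charts given by Taylor's formula and a matrix square root. Note that $dc_j(w_*)\zeta=(-1)^j\zeta(x^j)$.

\medskip
\noindent{\bf Step 2: the base point.}~~Let $Y_0$ be the span of $[\cos2\varphi]$, $[\cos2K\varphi]$ and $[\cos2K^2\varphi]$.

\begin{lemma}\label{lem:base}
Arbitrarily close to $w_*$ there is a $\Sigma$-invariant $w_0\in Y$ with the following properties, where $Y_1=\RR w_0\oplus Y_0$ and $\lambda_j=dc_j(w_0)|_{Y_1}$.
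\begin{itemize}
\item[\rm(i)] At $w_0$ we have $c_1=c_2=:c_*$, and $c_3,\dots,c_M$ are distinct and smaller than $c_*$.
\item[\rm(ii)] The Hessians of $w_0^2$ at the first and second maximum have different determinants.
\item[\rm(iii)] $\lambda_1$ and $\lambda_2$ are independent on $Y_0$. No nonzero homogeneous polynomial of degree $m+1$ on $Y_1^*$ vanishes at all the $\lambda_j$.
\item[\rm(iv)] $\int_Bw_0^3\zeta=\int_Bw_0\zeta^3=0$ for all $\zeta\in Y_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $w_0$ with frequencies $M$, $M-2$, $M-4$ only. Then (iv) holds, because $6K^2<M-8$.

Put $t_j=(2j-3)\pi/M$. Since $e^{iM\varphi_j}=(-1)^j$, any combination $e(t)$ of first and second harmonics can be realized as $dc_j(w_*)\zeta=e(t_j)$, with $\zeta$ of frequencies $M-2$ and $M-4$. In particular $d(c_1-c_2)\ne0$ on the functions under consideration. Choose
\[
 e(t)=\cos t+\beta_0\sin t\,\big(\cos t-\cos(\pi/M)\big)
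\]
with $\beta_0>0$ small. Then $e(t_1)=e(t_2)$, and the other values $e(t_j)$ are distinct and smaller. The hypersurface $\{c_1=c_2\}$ contains a curve $w_*+\eta\zeta+O(\eta^2)$. Its points satisfy (i) for small $\eta>0$.

Let $a$ be the trace of such a point, and let $\varkappa_j=-a''/a$ at the $j$-th maximum. The Hessian of $w_0$ there is diagonal in the spherical frame. By the equation for spherical harmonics, the determinant in (ii) is a fixed nonzero multiple of $c_j^3\varkappa_j(M(M+1)-\varkappa_j)$. Split $e=e_1+e_2$ into its two harmonics. Computing $a''+M^2a$, we find
\[
 M^2-\varkappa_j=2\eta\big((4M-4)e_1(t_j)+(8M-16)e_2(t_j)\big)+O(\eta^2).
\]
Hence $\varkappa_1-\varkappa_2=2\eta\beta_0(4M-12)\sin(2\pi/M)+O(\eta^2)\neq0$. The function $\varkappa(M(M+1)-\varkappa)$ is strictly monotone near $M^2$, so (ii) holds.

Condition (iii) is open, so it suffices to check it at $w_*$. The independence follows from the strict monotonicity of $\cos2t/\cos t$ on $(0,\pi/2)$, applied at $t=2\pi/M$ and $t=2\pi K/M$. For even $j$, the coordinates of $\lambda_j$ are $(\frac12,x,T_K(x),T_{K^2}(x))$, where $x=\cos2\varphi_j$ and the $T_i$ are Chebyshev polynomials. The products $x^{i_1}T_K^{i_2}T_{K^2}^{i_3}$ with $i_1+i_2+i_3\le K-1$ have distinct degrees, all less than $K^3$. Since $x$ takes $K^3+1$ values, (iii) follows.
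\end{proof}

\noindent{\bf Step 3: the domain and the reduced energy.}~~Let
\[
 \Omega_\epsilon=(\mathrm{id}+\epsilon Z_1+\epsilon^2Z_2)(B),
\]
where $Z_1,Z_2$ are smooth $\Sigma$-equivariant vector fields. For small $\epsilon$ this domain is strictly convex. We pull all functions back to $B$, and denote the Jacobian determinant by $D_\epsilon$. The form $\int_{\Omega_\epsilon}(L|\nabla w|^2-w^2)$ becomes $\q_\epsilon=\q_0+\epsilon\q_1+\epsilon^2\q_2+O(\epsilon^3)$.

On $Y$ we have $\q_1=\mathfrak h[Z_1]$, and $\q_2-\mathfrak h[Z_2]$ depends only on $Z_1$. Here $\mathfrak h$ is given by Hadamard's formula
\[
 \mathfrak h[Z](w)=\int_{S^2}(Z\cdot x)\big(L|\nabla w|^2-w^2\big)
 =L\int_{S^2}(Z\cdot x)\big(\tfrac12\Delta_{S^2}+M(M+1)-\kappa^2\big)(w^2).
\]
Every quadratic form on $Y$ equals some $\mathfrak h[Z]$. Indeed, the operator in parentheses is invertible, so by duality it suffices that multiplication $\mathrm{Sym}^2\mathcal H_M\to C^\infty(S^2)$ be injective. This known fact (see \cite{CdV}) follows by counting dimensions. The image is rotation invariant and contains the square of the Legendre polynomial $P_M$, which has nonzero components in all the degrees $0,2,\dots,2M$. So its dimension is at least $(M+1)(2M+1)=\dim\mathrm{Sym}^2\mathcal H_M$. By averaging, $\Sigma$-invariant forms are obtained from equivariant fields.

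Let $Y_2$ be the orthogonal complement of $Y_1$ in $Y$. Choose $Z_1$ so that $\q_1|_Y$ is the squared norm of the projection onto $Y_2$.

Let $\cX$ be the tame space of smooth functions on $\RR$ supported in $[\tau_0,1]$. For $H\in\cX$ put $G(\tau)=\tau^2+H(\tau)$. Given $\xi\in Y_1$ near $w_0$, we look for $w=\xi+\epsilon\zeta$, with $\zeta\perp Y_1$ in $L^2(B)$, such that
\begin{equation}\label{LS}
 \q_\epsilon(w,\phi)+\epsilon^2\int_BG'(w^2)w\phi\,D_\epsilon=0\qquad\text{for all }\phi\perp Y_1 .
\end{equation}
Divide this equation by $\epsilon$ for $\phi\perp Y$, and by $\epsilon^2$ for $\phi\in Y_2$. The resulting system is smooth in $\epsilon$, and at $\epsilon=0$ it reads
\begin{equation}\label{tri}
\begin{aligned}
 \q_0(\zeta,\phi)&=-\q_1(\xi,\phi)&&(\phi\perp Y),\\
 \q_1(\zeta,\phi)&=-\q_2(\xi,\phi)-\textstyle\int_BG'(\xi^2)\xi\phi&&(\phi\in Y_2).
\end{aligned}
\end{equation}
This is an invertible triangular linear system for $\zeta$. The implicit function theorem in $C^{2,1/2}(\overline B)$ therefore solves \eqref{LS} for $(H,\epsilon)$ near any given $(H_0,0)$. By uniqueness the solution is $\Sigma$-invariant.

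Differentiate the divided system, and apply Schauder estimates and the product and composition inequalities of \cite[II.2.2]{Ham}. This shows that $\zeta$, as a smooth function of $(\xi,x)$, is a smooth tame function of $(H,\epsilon)$. It also shows that the variation of $w$ in a direction $\dot H$ satisfies
\begin{equation}\label{wdot}
 \|\dot w\|_{C^r}\le C_r|\epsilon|\big(\|\dot H\|_{C^{r+2}}+\|H\|_{C^{r+r_1}}\|\dot H\|_{C^3}\big).
\end{equation}
The index $r+2$ arises because $r$ derivatives of the source $\dot H'(w^2)w$ are estimated in $C^{0,1/2}$. Here and below $r_1$ denotes an integer independent of $r$.

Define the reduced energy
\[
 \Phi_{H,\epsilon}(\xi)=\epsilon^{-2}\q_\epsilon(w)+\int_BG(w^2)D_\epsilon .
\]
It extends smoothly to $\epsilon=0$, where its first term becomes $\q_2(\xi)+2\q_1(\xi,\zeta)+\q_0(\zeta)$. The $Y_2$-component of $\zeta$ drops out of this expression. By \eqref{tri}, it is thus a quadratic form in $\xi$ that does not depend on $H$, and we can prescribe it by choosing $Z_2$. For $\xi=aw_0+\xi_0$ with $\xi_0\in Y_0$, we make it equal to $-2a^2\|w_0^2\|^2-6\|w_0\xi_0\|^2$. Lemma~\ref{lem:base}(iv) then gives
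\begin{equation}\label{Phi00}
 \Phi_{0,0}=\Phi_*+n_3^2+O(\|\xi_0\|^4),\qquad
 n_3:=(a^2-1)\|w_0^2\|+\frac{3\|w_0\xi_0\|^2}{\|w_0^2\|},\qquad\Phi_*:=-\|w_0^2\|^2 .
\end{equation}

Set $n_i=c_i(w)-c_*$ for $i=1,2$. By Lemma~\ref{lem:base}(iii), there is a linear function $\theta$ of $\xi_0$ such that $y=(\theta,n_1,n_2,n_3)$ are coordinates on $Y_1$ near $w_0$, for all small $\epsilon$. Until the end of Step 5, $y$ and $n$ include the component $n_3$. We regard $\Phi$, $w$ and $c_j$ as functions of $y$ in a fixed small closed ball. They are smooth tame functions of $(H,\epsilon)$, and so are the Morse charts, since only composition and local inversion are involved \cite[II.2]{Ham}.

Put $\cI[F](y)=\int_BF(w^2)D_\epsilon$. By \eqref{LS}, the variation of $\Phi$ at fixed $\xi$ is $\cI[\dot H]$. The coordinates also depend on $H$, so the variation at fixed $y$ is
\begin{equation}\label{var}
 \dot\Phi=\cI[\dot H]-\dot c_1\,\partial_{n_1}\Phi-\dot c_2\,\partial_{n_2}\Phi .
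\end{equation}
Here $\dot c_i$ is the value of $2w\dot w$ at the $i$-th maximum, and it obeys the bound \eqref{wdot}. At $\epsilon=0$ we have $w=\xi$, the coordinates do not depend on $H$, and $\Phi_{H,0}=\Phi_{0,0}+\cI[H]$.

\medskip
\noindent{\bf Step 4: the linearized problem.}~~For $g\in C_c^\infty(\tau_0,1/2)$ define
\[
 H_g(\tau)=\int_\RR g''(\tau-v^2)\,dv\qquad(\tau\le1/2),
\]
and cut this function off in a fixed way for $\tau>1/2$, so that $H_g\in\cX$.

Let $D_j(y,z)$ be the density of $D_\epsilon\,dx$ in the $j$-th Morse chart, doubled to account for the antipodal chart. Then $\cI[H_g]$ is the sum over $j$ of the four-dimensional integrals
\[
 \int_0^\infty g''(c_j-v^2)\,v^3S_j(y,v)\,dv,\qquad S_j(y,v)=\int_{S^3}D_j(y,vz')\,dS(z),
\]
where $z'$ denotes the first three components of $z\in S^3$. Two integrations by parts give
\begin{equation}\label{ridge}
 \cI[H_g]=\sum_jA_j(y)\,g(c_j(y))+\cK g,\qquad
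 \cK g=\sum_j\int_0^\infty g(c_j(y)-v^2)\,k_j(y,v)\,v\,dv .
\end{equation}
Here $A_j=\pi^2D_j(y,0)>0$, and $k_j=\frac14(3v^{-1}\partial_vS_j+\partial_v^2S_j)$ is smooth and even in $v$.

The operator $\cK$ gains one derivative, because
\[
 2\int_0^\infty g'(c-v^2)\,k(v)\,v\,dv=g(c)k(0)+\int_0^\infty g(c-v^2)\,k'(v)\,dv .
\]
Using this identity repeatedly for the first bound below, and once for the second, we obtain
\begin{align}
 |\partial_y^r\cK g(y)|&\le C_r\Big(\sum_j\sum_{i<r}|g^{(i)}(c_j(y))|+\|g\|_{L^1}\Big),\label{K1}\\
 \|\cK g\|_{C^r}&\le C_r\big(\|g\|_{C^{r-1}}+\|H\|_{C^{r+r_1}}\|g\|_{C^1}\big)\qquad(r\ge2).\label{K2}
\end{align}
We use \eqref{K1} only for $r\le m$ or for $\epsilon=0$.

For $\ell>0$ let $\cY$ be the space of families $(\phi_\alpha)_{|\alpha|\le m}$, with $\alpha\in\mathbb N_0^3$ and $\phi_\alpha\in C^\infty[-\ell,\ell]$. The normal jet of a function $F(y)$ along the $\theta$-axis is
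\[
 \Jet F=\big(\partial_n^\alpha F(\theta,0)\big)_{|\alpha|\le m}\in\cY .
\]
Apply $\Jet$ to the last two terms of \eqref{var} and expand by the Leibniz rule. Let $\cB\dot H$ be the sum of the terms in which $\Phi$ is differentiated at least $m$ times. Such terms occur only for $|\alpha|\ge m-1$, and $\partial_\theta^{m-|\alpha|}(\cB\dot H)_\alpha$ contains at most one derivative of $\dot c_i$. Also $\cB=0$ at $\epsilon=0$.

\begin{lemma}\label{lem:inv}
For all sufficiently small $\ell$ and every $H_0\in\cX$, the operator $\Jet\cI+\cB:\cX\to\cY$ has a smooth tame family of right inverses $V(H,\epsilon)$, defined near $(H_0,0)$.
\end{lemma}

\begin{proof}
Consider the indices $j$ with $\lambda_j(\partial_\theta)\ne0$; these exclude $1$ and $2$. For them put $a_j(\theta)=(\nabla_nc_j/\partial_\theta c_j)(\theta,0)$, and let $\bar a_j$ be the value at $\theta=\epsilon=0$. The vectors $(\bar a_j^\alpha)_{|\alpha|\le m}$ span the whole space. Otherwise a nonzero homogeneous polynomial of degree $m$ would vanish at these $\lambda_j$, and its product with $\lambda\mapsto\lambda(\partial_\theta)$ would contradict Lemma~\ref{lem:base}(iii). Choose a set $\cJ$ of such indices for which the matrix $(\bar a_j^\alpha)$ is square and invertible.

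Let $h=(h_j)_{j\in\cJ}$ with $h_j\in C_c^\infty(-2\ell,2\ell)$. Define $g$ by
\[
 A_j(\theta,0)\,g(c_j(\theta,0))=h_j(\theta)\qquad(j\in\cJ,\ |\theta|<2\ell),
\]
and $g=0$ elsewhere. By Lemma~\ref{lem:base}(i), for small $\ell$ and $\epsilon$ the intervals involved are disjoint and avoid the values of the other $c_i$. Put $\cT h=(\Jet\cI+\cB)H_g$. By \eqref{ridge} and the chain rule, for $i+|\alpha|\le m$,
\begin{equation}\label{princ}
 \partial_\theta^i(\cT h)_\alpha=\sum_{j\in\cJ}a_j(\theta)^\alpha h_j^{(i+|\alpha|)}+\cR_{i,\alpha}h .
\end{equation}
From \eqref{K1}, \eqref{K2} and \eqref{wdot} we get
\begin{align}
 |\cR_{i,\alpha}h|&\le C\Big(\sum_{r<i+|\alpha|}\sup|h^{(r)}|+\ell\sup|h|\Big)+C'|\epsilon|\,\|h\|_{C^m},\label{R1}\\
 \|\cR_{m-|\alpha|,\alpha}h\|_{C^r}&\le C_r\big(\|h\|_{C^{r+m-1}}+\|H\|_{C^{r+r_1}}\|h\|_{C^m}\big),\label{R2}
\end{align}
where $C$ is independent of $\ell$ and $H_0$ once $\epsilon$ is small. For the contribution of $\cB$ to \eqref{R2}, note that the leading term in the bound for $\|\dot c_i\|_{C^{r+1}}$ is $\|H_g\|_{C^{r+3}}\le C_r\|g\|_{C^{r+5}}$, and that $5\le m-1$.

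Given $\phi\in\cY$, define $h$ on $[-\ell,\ell]$ by requiring that $\sum_j\bar a_j^\alpha h_j$ be the $|\alpha|$-fold primitive of $\phi_\alpha$ from $0$. Extend $h$ to a function supported in $(-2\ell,2\ell)$ by a fixed extension operator that is bounded in every $C^r$, rescaled by $\ell$. Call the result $V_0\phi$. Set
\[
 \|\phi\|_*=\max_{i+|\alpha|\le m}\ell^{i+|\alpha|}\sup|\phi_\alpha^{(i)}|,\qquad
 \|\phi\|_{(r)}=\max_\alpha\|\phi_\alpha\|_{C^{r+m-|\alpha|}} .
\]
Then $\ell^r\sup|h^{(r)}|\le C\|\phi\|_*$ for $r\le m$. By \eqref{princ} and \eqref{R1},
\[
 \|\cT V_0\phi-\phi\|_*\le(C\ell+C''|\epsilon|)\|\phi\|_*\le\tfrac12\|\phi\|_*,
\]
if first $\ell$ and then $\epsilon$ is small. So $\cT V_0$ is invertible on $\prod_\alpha C^{m-|\alpha|}$.

Now solve \eqref{princ}, with $i=m-|\alpha|$, for $h^{(m)}$ on $[-\ell,\ell]$. By \eqref{R2}, if $\cT V_0\phi$ is smooth then $\phi$ gains one derivative at a time, and
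\[
 \|\phi\|_{(r)}\le C_r\big(\|\cT V_0\phi\|_{(r)}+\|\phi\|_{(r-1)}+\|H\|_{C^{r+r_1}}\|\phi\|_{(0)}\big).
\]
Induction on $r$ shows that $(\cT V_0)^{-1}$ maps $\cY$ to $\cY$ and satisfies tame estimates. It is continuous in $(H,\epsilon)$ by the resolvent identity. A continuous tame inverse of a smooth tame family is smooth tame \cite[Thm.~II.3.1.1]{Ham}. We take $V\phi=H_g$, where $g$ corresponds to $h=V_0(\cT V_0)^{-1}\phi$.
\end{proof}

\noindent{\bf Step 5: prescribing the energy along an arc.}

\begin{lemma}\label{lem:jet}
There is $\ell>0$ with the following property. Let $P(\theta,n_1,n_2)$ be a polynomial that is homogeneous of degree $m$ in $(n_1,n_2)$. Then there are $\rho>0$ and $H_0\in\cX$, with $\|H_0\|_{C^2}<1$, such that any given neighbourhood of $H_0$ contains, for all small $\epsilon$, a solution $H$ of
\[
 \cN(H,\epsilon):=\Jet\big(\Phi_{H,\epsilon}-\Phi_*-n_3^2-\rho P\big)=0\qquad\text{on }[-\ell,\ell].
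\]
\end{lemma}

\begin{proof}
We first work at $\epsilon=0$. Taylor polynomials at $y=0$ are taken modulo the monomials of degree greater than $m$ in $n$.

Let $r\ge4$. We claim that every homogeneous polynomial of degree $r$ is the Taylor polynomial of order $r$ of some $\cI[H]$ with $\|H\|_{C^2}$ arbitrarily small. Take $g_0\in C_c^\infty(\RR)$ equal to $x^r$ near $0$. For $j\in\cJ$ put
\[
 g(\tau)=\eta^rg_0\big((\tau-c_j(0))/\eta\big).
\]
Then $\|H_g\|_{C^2}=O(\eta^{r-7/2})$, which tends to zero with $\eta$. By \eqref{ridge} and \eqref{K1}, the Taylor polynomial of order $r$ of $\cI[H_g]$ tends to a nonzero multiple of $(\theta+\bar a_j\cdot n)^r$. These powers span the homogeneous polynomials of degree $r$, because $(\bar a_j^\alpha)$ is invertible. So the claim holds up to an arbitrarily small error. The linear map from $H$ to the Taylor polynomial has finite-dimensional, hence closed, range. A fixed linear right inverse on that range removes the error, and the claim follows.

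By \eqref{Phi00}, $\Phi_{0,0}-\Phi_*-n_3^2$ has no terms of degree at most $3$. Applying the claim successively, we find $H$ with $\|H\|_{C^2}<1/4$ such that $\phi=\Jet(\Phi_{H,0}-\Phi_*-n_3^2)$ vanishes at $\theta=0$ to any prescribed finite order.

Fix beforehand an interval and a right inverse $V$ of $\Jet\cI$ at $\epsilon=0$, as in Lemma~\ref{lem:inv}. It satisfies $\|V\phi\|_{C^2}\le C\|\phi\|_{C^{r_2}}$ for some $r_2$. Make $\phi$ vanish to order $r_2+1$. The product $\tilde\phi$ of $\phi$ with a cutoff at a small scale about $0$ is then arbitrarily small in $C^{r_2}$. Hence $H_1=H-V\tilde\phi$ satisfies $\|H_1\|_{C^2}<1/2$ and
\[
 \Jet(\Phi_{H_1,0}-\Phi_*-n_3^2)=0
\]
on a shorter interval $[-\ell,\ell]$. This fixes $\ell$. For small $\rho>0$, the function $H_0=H_1+\rho V\Jet P$ has $\|H_0\|_{C^2}<1$ and $\cN(H_0,0)=0$.

Finally, by \eqref{var}, the terms of $D_H\cN$ not included in $\Jet\cI+\cB$ contain a factor $\partial_n^\alpha\partial_{n_i}\Phi(\theta,0)$ with $i\le2$ and $|\alpha|\le m-2$. Each such factor is a component of $\cN$. So these terms form a quadratic error, and Lemma~\ref{lem:inv} and Theorem~\ref{teo:NM} apply.
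\end{proof}

\noindent{\bf Step 6: the oscillating term.}~~Let $\bar A_i(\theta)$ be the value of $A_i(\theta,0)$ at $\epsilon=0$. It is a fixed multiple of $|\det\nabla^2w^2|^{-1/2}$ at the $i$-th maximum. By Lemma~\ref{lem:base}(ii), $\bar A_1(0)\ne\bar A_2(0)$. We can therefore set
\[
 p_0=\big(\bar A_1(0)/\bar A_2(0)\big)^{1/m},\qquad\omega=\pi/\log p_0,\qquad\gamma_1=m+i\omega,\qquad\gamma_2=m+2i\omega .
\]
The functions $\Xi_\gamma(\theta,p)=\bar A_1(\theta)+\bar A_2(\theta)p^\gamma$ satisfy
\begin{equation}\label{Xi}
 \Xi_{\gamma_1}(0,p_0)=0,\qquad b:=\partial_p\Xi_{\gamma_1}(0,p_0)\ne0,\qquad\Xi_{\gamma_2}(0,p_0)=2\bar A_1(0).
\end{equation}
Let $F_\gamma(\tau)=b_\gamma^{-1}(\tau-c_*)_+^{\gamma-3/2}$, where $b_\gamma=\frac2\pi\mathrm B(\frac32,\gamma-\frac12)\ne0$ and $\mathrm B$ is the Beta function. Only the maxima with $j=1,2$ contribute to $\cI[F_\gamma]$. For $n=(s,sp,0)$, with $p$ in a compact subset of $(0,\infty)$, the Morse charts give
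\begin{equation}\label{sing}
\begin{split}
 \cI[F_\gamma]&=b_\gamma^{-1}\sum_{j=1,2}n_j^\gamma\int_{|z|<1}(1-|z|^2)^{\gamma-3/2}D_j(y,\sqrt{n_j}\,z)\,dz\\
 &=s^\gamma\big(\Xi_\gamma(\theta,p)+O(|\epsilon|+\sqrt s)\big).
\end{split}
\end{equation}
The error bound also holds after applying $\partial_\theta$, $\partial_p$ or $s\partial_s$.

Let $\beta>0$ satisfy $3\beta^2<\ell$ and $3\beta<p_0$, and use the variables \eqref{coord}. The function
\[
 P=s^m\big(10^{-2}-\tfrac12-p_2^2-(p_1-p_2)^2\big)
\]
is a polynomial of the type allowed in Lemma~\ref{lem:jet}. Take $\rho$ and $H$ from that lemma, with $\|H\|_{C^2}<1$, and set
\[
 F=\rho\,\mathrm{Re}\Big(\frac2{\beta b}F_{\gamma_1}-\frac1{4\bar A_1(0)}F_{\gamma_2}\Big).
\]
By \eqref{Xi} and \eqref{sing}, for $n_3=0$ and $|\chi|\le1$,
\begin{equation}\label{crest}
\begin{split}
 \frac{\Phi+\cI[F]-\Phi_*}{\rho s^m}
 &=10^{-2}-\tfrac12-p_2^2-(p_1-p_2)^2+2p_2\cos\omega\sigma-\tfrac12\cos2\omega\sigma+r\\
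 &=10^{-2}-|\chi|^2+r .
\end{split}
\end{equation}
Here $|r|+|\nabla_{\chi,\sigma}r|\le C\beta+C_\beta(|\epsilon|+\sqrt s)$. We fix $\beta$ small, and then $\epsilon>0$ small, so that this is less than $10^{-3}$ for small $s$.

Put $\Omega=\Omega_\epsilon$, and define
\[
 \psi(\tau)=\epsilon^2\big(2\tau+H'(\tau)+F'(\tau)\big)\qquad\text{on }[0,c_*+\eta].
\]
We have $|H''|<1$, and $F''$ is continuous and vanishes for $\tau\le c_*$. Hence $\psi'>0$ on this interval if $\eta$ is small. Also $\psi(0)=0$, $\psi\in C^{m-3}$, and $\psi$ is smooth except at $c_*$. Since $\epsilon$ is small, we can continue $\psi$ smoothly, with $\psi'>0$, so that $\psi(\tau)=\tau$ for $\tau\ge3/4$.

Let $W(\theta,n_1,n_2)$ be the function $w$ at $n_3=0$, transported to $\Omega$. It satisfies the Neumann condition by \eqref{LS}. Near $y=0$,
\[
 \cE(We_3)=\tfrac12\epsilon^2\big(\Phi+\cI[F]\big)+\text{const},
\]
so \eqref{crest} proves (c).

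To prove (a), first omit $F$ from $\psi$. By \eqref{LS}, the third component of $D_\epsilon\mu(We_3)$ then lies in $Y_1$. It is a linear function of $\nabla_y\Phi$ with smooth coefficients, and $\nabla_y\Phi=O(|n|^{m-1})$ on $\{n_3=0\}$. The term $F$ adds $\epsilon^2F'(W^2)We_3$. This term and its first derivatives in $(x,y)$ are $O(|n|^{m-7/2})$, because $W^2\le c_*+|n|$. This proves (a).

Since $W(0)^2\le c_*$, the term $F$ does not affect $\mu'(\bar d)$. This operator acts separately on the three components. By the reduction, its kernel on the third component is the image of $\ker D^2\Phi(0)$ under $\partial_yw$, and $D^2\Phi(0)=2\,dn_3^2$. On each of the first two components it is given by the form $\q_\epsilon(\phi)+\epsilon^2\int G'(W(0)^2)\phi^2D_\epsilon$. The division that led to \eqref{tri} shows that this form is nondegenerate on $Y_1^\perp$ for small $\epsilon\ne0$. Functions odd in $x_3$ belong to $Y_1^\perp$, so they contribute no kernel. This proves (b).\qed

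\subsection{Proof of Theorem~\ref{teo:2}}

Apply Proposition~\ref{prop} with $m=\max\{k+3,9\}$, and fix $\nu>0$ and $\delta\ge0$. The system is invariant under the reflection in $x_3$ and under $d\mapsto-d$. So it preserves the class in which $d$ is symmetric, $u_1,u_2$ are even in $x_3$ and $u_3$ is odd. We work in this closed subspace of $X_{1/2}$. Let $S_t$, $0\le t\le1$, be the $C^1$ solution maps near $\bar z=(0,\bar d)$ given by Lemma~\ref{lem:loc}.

\medskip
\noindent{\bf The center manifold.}~~Put $\cL=\mu'(\bar d)$ and $T=T(\bar d)$. The linearization at $\bar z$ is
\[
 \cA(u,b)=(-\nu\mathbb P\Delta u-T^*\cL b,\ Tu+\cL b).
\]
By Lemma~\ref{lem:mr} it is sectorial with compact resolvent, so $DS_1(\bar z)=e^{-\cA}$ is compact. Suppose that $\cA(u,b)=i\lambda(u,b)+(0,b_1)$, with $\lambda\in\RR$ and $\cL b_1=0$. Pair this equation with $(u,\cL b)$ in $L^2$ and take real parts. We get $\nu\|\nabla u\|^2+\|\cL b\|^2=0$. Hence $0$ is the only eigenvalue on the imaginary axis, it is semisimple, and its eigenspace is $\{0\}\times\ker\cL$. Let $\sP$ be the spectral projection onto this space.

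We use the center manifold theorem for $C^1$ maps in Banach spaces (see \cite{FHW}). It gives a graph through $\bar z$, over a neighbourhood of $0$ in the range of $\sP$, whose Lipschitz constant is as small as we wish and whose points near $\bar z$ are mapped into the graph by $S_1$. Put $z_y=(0,d_y)$. By Proposition~\ref{prop}(b), we can parametrize the graph as $Z(y)$, with $\sP(Z(y)-z_y)=0$. Then $S_1Z(y)=Z(y^+)$, where $y\mapsto y^+$ is continuous.

By Proposition~\ref{prop}(a), the constant function $z_y$ solves the equation with a forcing term of size $O(|n|^{m-4})$ in $X_0$. Lemma~\ref{lem:loc} gives $S_tz_y-z_y=O(|n|^{m-4})$. With $e=Z(y)-z_y$ we therefore have, as $y\to0$,
\[
 Z(y^+)-Z(y)=(e^{-\cA}-I)e+o(\|e\|_{X_{1/2}})+O(|n|^{m-4}).
\]
The first term on the right lies in $\ker\sP$, where $e^{-\cA}-I$ is invertible. On the left, the component in $\ker\sP$ is bounded by the component in the range of $\sP$. It follows that $e=O(|n|^{m-4})$, and hence
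\begin{equation}\label{close}
 |y^+-y|+\sup_{0\le t\le1}\|S_tZ(y)-z_y\|_{X_{1/2}}\le C|n|^{m-4}.
\end{equation}

\medskip
\noindent{\bf The energy on the center manifold.}~~From now on $|\chi|\le1$ and $s$ is small, so that $|n|$ is comparable to $s$. By \eqref{close}, one step $y\mapsto y^+$ changes $(\chi,\sigma)$ by $O(s^{m-5})$. We may assume that this change is less than $1/100$.

Set $\cV(y)=\EE(Z(y))-\cE(\bar d)$. By (a) and \eqref{close},
\[
 \cV(y)=\cE(d_y)-\cE(\bar d)+O(s^{2m-8}).
\]
Since $2m-8>m$, property (c) gives
\begin{equation}\label{sign}
 |\cV|\le Cs^m,\qquad \cV\ge0\ \Rightarrow\ |\chi|\le\tfrac15,\qquad \cV\le0\ \Rightarrow\ |\chi|\ge\tfrac1{20}.
\end{equation}
Property (c) also gives $|\nabla_y\cE(d_y)|\ge cs^m$. To see this, differentiate in $\chi$ when $|\chi|\ge1/100$ and in $\sigma$ otherwise, and note that $y$ has bounded derivatives with respect to $(\chi,\sigma)$.

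Let $d(t)$ be the director of $S_tZ(y)$, and put $b=d(t)-d_y$. Since $\mu'(d_y)$ is symmetric,
\[
 (\mu(d(t)),\partial_yd_y)=\partial_y\cE(d_y)+(b,\partial_y\mu(d_y))+O(\|b\|_{H^2}^2)
 =\partial_y\cE(d_y)+O(s^{2m-8}).
\]
Thus $\cD(t)^{1/2}\ge cs^m$ on $[0,1]$. Because the graph has a small Lipschitz constant, we also have
\[
 |y^+-y|\le C\|d(1)-d(0)\|\le C\int_0^1\cD^{1/2}.
\]
The energy identity now yields
\begin{equation}\label{drop}
 \cV(y)-\cV(y^+)=\int_0^1\cD\ge cs^m\big(s^m+|y^+-y|\big).
\end{equation}

\medskip
\noindent{\bf A trajectory that follows the crest.}~~We use a Wa\.zewski-type argument. Consider the disc $\mathbb D=\{s=s_0,\ |\chi|\le1/2\}$, with $s_0$ small. For $y_0\in\mathbb D$, define $y_{i+1}=y_i^+$ as long as $\cV(y_i)\ge0$. By \eqref{sign}, the iterates remain in $\{|\chi|\le1/2\}$. By \eqref{drop},
\[
 s_{i+1}^{m+1}-s_i^{m+1}\le C\big(\cV(y_i)-\cV(y_{i+1})\big).
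\]
Hence $s_i^{m+1}\le Cs_0^m$ whenever $\cV(y_i)\ge0$. So, for small $s_0$, the iterates never leave the region where the preceding estimates hold.

Suppose that every orbit starting in $\mathbb D$ reaches $\{\cV<0\}$. Interpolate the sequences $\cV(y_i)$ and $\chi(y_i)$ linearly in $i$. Let $t(y_0)$ be the first time at which the interpolated $\cV$ is nonpositive. By \eqref{drop}, $\cV$ decreases strictly, so $t(y_0)$ is continuous. By \eqref{sign}, it vanishes on $\partial\mathbb D$. At the time $t(y_0)$, the interpolated $\chi$ is within $1/100$ of its value at a point where $\cV\le0$, so it is nonzero. We obtain a continuous map $\mathbb D\to\RR^2\setminus\{0\}$ that equals $\chi$ on $\partial\mathbb D$. This contradicts the no-retraction theorem.

Hence some orbit has $\cV(y_i)\ge0$ for all $i$. It defines a strong solution on $[0,\infty)$ that stays near $\bar z$, so $|d|<1$. By \eqref{drop}, $\sum_is_i^{2m}<\infty$. Therefore $\sigma_i\to-\infty$, and the increments of $\sigma_i$ and $\theta_i$ tend to zero. By \eqref{coord} and \eqref{sign},
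\[
 |\beta^{-2}\theta_i-\cos\omega\sigma_i|\le\tfrac25 .
\]
It follows that every $\theta$ with $|\theta|\le\beta^2/2$ is a limit point of $(\theta_i)$. By \eqref{close}, the $\omega$-limit set of $d$ contains the arc
\[
 \{W(\theta,0,0)e_3:\ |\theta|\le\beta^2/2\}.
\]
Two of these fields can differ by an orthogonal matrix only if the corresponding functions $W$ agree up to sign. After shortening the arc this is excluded, because $W(0)\ne0$ and $\partial_\theta W(0)\ne0$. This proves (2), subject to the following point about the order of the choices.

\medskip
\noindent{\bf Uniformity along the arc.}~~The center manifold is needed over the whole segment $\{|\theta|\le3\beta^2,\ n=0\}$, whereas the neighbourhood of $\bar z$ on which it exists depends on $\epsilon$, $\nu$ and $\delta$. We now show that the argument applies along the entire segment.

By (a), the points $\bar z_\theta=(0,W(\theta,0,0)e_3)$, $|\theta|<\ell$, are equilibria. The proofs of (a) and (b) in Step~6 apply uniformly at each of them, because $W^2\le c_*$ and $D^2\Phi=2\,dn_3^2$ along the whole axis. Hence the spectral projections $\sP_\theta$ have rank three and depend smoothly on $\theta$, and their ranges are the tangent spaces to $\{z_y\}$. On a compact segment, $DS_1(\bar z_\theta)$ is the identity on the range of $\sP_\theta$ and is uniformly hyperbolic on $\ker\sP_\theta$.

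Trivialize the stable and unstable bundles smoothly over the segment, and write nearby points as $z=z_y+e$ with $e\in\ker\sP_\theta$. Choose adapted norms that depend continuously on $\theta$. In these tubular coordinates $S_1$ takes the form
\[
 (y,e)\mapsto(y,\,U(\theta)e)+\mathcal O(y,e).
\]
Here $U(\theta)$ is block diagonal and uniformly hyperbolic, and $\mathcal O$ is $C^1$ and vanishes, together with its derivative, on $\{n=0,\ e=0\}$.

Extend $U$ to all $\theta$ by making it constant outside a slightly longer segment. Multiply $\mathcal O$ by a fixed cutoff in $\theta$ and by a cutoff at scale $\eta$ in $(n,e)$. The modified term has size $o(\eta)$ and Lipschitz constant $o(1)$ as $\eta\to0$. On $\{\|e\|\le\eta\}$, the Lipschitz constant of $U(\theta)e$ with respect to $\theta$ is $O(\eta)$, and one step changes the adapted norms by a factor $1+o(1)$.

The graph transform that proves the center manifold theorem therefore applies on this whole tube. It gives a locally invariant graph $e=e(y)$, with arbitrarily small Lipschitz constant, over a neighbourhood of the segment. The graph contains the fixed points $\bar z_\theta$, since their orbits stay in the tube. We take $Z(y)=z_y+e(y)$. The proof of \eqref{close} holds in these coordinates with $n\to0$ in place of $y\to0$ and $U(\theta)$ in place of $e^{-\cA}$, uniformly in $\theta$. The later estimates are unchanged. Thus only $s_0$ depends on $\nu$ and $\delta$, and (2) is proved.

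\medskip
For (3), omit $u$, $d_1$ and $d_2$ from this subsection. The linearization is then the self-adjoint operator $\cL$ acting on scalar functions even in $x_3$, and the dissipation is $\|\mu\|^2=\|w_t\|^2$. Every step applies as before.\qed

\end{document}
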